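\documentclass[11pt, reqno]{amsart}
\usepackage{amssymb}
\usepackage[T1]{fontenc}
\usepackage[margin=1.1in]{geometry}
\usepackage{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{remark}
\newtheorem*{remark}{Remark}
\theoremstyle{definition}
\newtheorem{example}[thm]{Example}

\def\ZZ{\mathbb{Z}}
\def\QQ{\mathbb{Q}}
\def\PP{\mathbb{P}}
\def\CC{\mathbb{C}}
\def\preper{\mathrm{PrePer}}
\numberwithin{equation}{section}

\begin{document}

\title{Many rational preperiodic points from the pigeonhole principle}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Doyle and Hyde proved that for every $d\geq 2$, some $f(x)\in\QQ[x]$ of degree between $2$ and $d$ has at least $d+\lfloor\log_2(d)\rfloor$ rational preperiodic points and shares many complex preperiodic points with its translates $f(x)+i$. We give a short proof of their theorem. One application of the pigeonhole principle, valid for all $d\geq 2$, replaces the enumeration of plane partitions, the geometry of numbers, the computer calculation, and the separate treatment of small degrees in the original argument.
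\end{abstract}
\maketitle

\section{Introduction}

Let $f(x)$ be a polynomial over a field $K$, with iterates $f^0(x)=x$ and $f^{n+1}(x)=f(f^n(x))$. We call $\alpha\in K$ \emph{preperiodic} for $f$ when the sequence $\alpha, f(\alpha), f^2(\alpha),\ldots$ takes only finitely many values, and we denote the set of all such $\alpha$ by $\preper(f,K)$.

Interpolation produces polynomials of degree $d$ with $d+1$ rational preperiodic points. Doyle and Hyde showed that one can gain about $\log_2(d)$ further points, and that the polynomials which do so have many complex preperiodic points in common with their translates. The purpose of this paper is to give a simple proof of their result.

\begin{thm}[{Doyle--Hyde \cite[Thm. 1.3]{DH}}]
\label{thm main intro}
Let $d\geq 2$ be an integer and put $\ell:=\lfloor\log_2(d)\rfloor$. Some polynomial $f_d(x)\in\QQ[x]$ with $2\leq\deg(f_d)\leq d$ has the following properties:
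\begin{enumerate}
    \item $|\preper(f_d,\QQ)|\geq d+\ell$;
    \item $\preper(f_d+i,\CC)\cap\preper(f_d+j,\CC)$ is finite for all integers $0\leq i<j\leq\ell$;
    \item $\bigcap_{i=0}^{\ell}\preper(f_d+i,\CC)$ has at least $\deg(f_d)(d-1)+1$ elements.
\end{enumerate}
\end{thm}

We also recover the following consequence, which is part of \cite[Thm. 3.4]{DH}.

\begin{cor}
\label{cor common}
For infinitely many $d$ there is a polynomial $f(x)\in\QQ[x]$ of degree $d$ such that
\[
    d^2+d\lfloor\log_2(d)\rfloor-2d+1\leq|\preper(f,\CC)\cap\preper(f+1,\CC)|<\infty.
\]
\end{cor}

These results limit the strength of two uniformity statements. Morton and Silverman \cite{MS} conjecture that $|\preper(f,\QQ)|$ is bounded in terms of $\deg(f)\geq 2$. DeMarco, Krieger, and Ye \cite{DKY} conjectured a similar bound on the number of preperiodic points shared by two maps whose sets of preperiodic points differ; Gong and Yap \cite{GY} recently announced a proof for polynomials.

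\begin{remark}
Doyle and Hyde also construct explicit polynomials of degree $d$ with at least $d+6$ rational preperiodic points, which are studied further by Kim, Krieger, Postolache, and Szeto \cite{KKPS}. That construction plays no role here. Like the original proof of Theorem~\ref{thm main intro}, ours gives no formula for $f_d(x)$.
\end{remark}

\subsection{Dynamical compression}

Write $[m]:=\{1,2,\ldots,m\}$. As in \cite{DH}, we obtain $f_d(x)$ by finding a polynomial that maps a long interval of integers into a shorter one, a behavior which Doyle and Hyde call \emph{dynamical compression}. This is the main step.

\begin{thm}
\label{thm compression}
Let $\ell\geq 1$ and $m>2^\ell$ be integers. There is a polynomial $f(x)\in\QQ[x]$ such that
\[
    2\leq\deg(f)\leq m-\ell\qquad\text{and}\qquad f([m])\subseteq[2^\ell].
\]
\end{thm}

Taking $\ell=\lfloor\log_2(d)\rfloor$ and $m=d+\ell$ gives \cite[Thm. 2.5]{DH}, with the target $[d]$ replaced by its subset $[2^\ell]$.

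Earlier results of this kind come from the geometry of numbers. Cohen, Shpilka, and Tal \cite[Thm. 1.5]{CST} bounded the discriminant of a lattice of polynomial values; as observed in \cite{DH}, their theorem yields $d+\lfloor\varepsilon\log_2(d)\rfloor$ rational preperiodic points for fixed $0<\varepsilon<1$ and large $d$. To reach $\varepsilon=1$, Doyle and Hyde evaluate the discriminant exactly, using the Lindstr\"om--Gessel--Viennot lemma and MacMahon's formula, and apply Minkowski's theorem on successive minima. They prove the necessary inequality analytically for $d\geq 1079$, check it by computer for $33\leq d\leq 1079$, and treat smaller $d$ by explicit constructions.

Our proof, given in Section~\ref{sec rational}, subtracts two integer sequences that have the same high-order differences. This is the classical argument behind Siegel's lemma (see \cite[Lem. 2.9.1]{BG}). The new ingredient is the set of sequences to which it is applied.

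Section~\ref{sec common} deduces Theorem~\ref{thm main intro} and Corollary~\ref{cor common}, following \cite[Sec. 3]{DH}. The only outside result we quote is a theorem of Baker and DeMarco, which is used for part (2) just as it is in \cite{DH}. The optional Section~\ref{sec finite} shows how to do without it.

\section{Rational Preperiodic Points}
\label{sec rational}

In this section we prove Theorem~\ref{thm compression}. We first recall how the degree of a polynomial can be read off from its values.

\subsection{Finite differences}

For a sequence $y=(y_1,\ldots,y_m)$ of integers, let
\[
    \Delta y:=(y_2-y_1,\ y_3-y_2,\ \ldots,\ y_m-y_{m-1}).
\]
Thus $\Delta^k$ is a linear map from $\ZZ^m$ to $\ZZ^{m-k}$ for $0\leq k\leq m$.

\begin{lemma}
\label{lem newton}
Let $0\leq d<m$ and $y\in\ZZ^m$. If $\Delta^{d+1}y=0$, then there is a polynomial $f(x)\in\QQ[x]$ of degree at most $d$ with $f(i)=y_i$ for all $i\in[m]$.
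\end{lemma}

\begin{proof}
By Newton's interpolation formula, $f(x):=\sum_{k=0}^{m-1}(\Delta^ky)_1\binom{x-1}{k}$ takes the required values. The terms with $k>d$ vanish by hypothesis.
\end{proof}

\subsection{Main result}

\begin{proof}[Proof of Theorem~\ref{thm compression}]
Put $q:=2^{\ell-1}$ and $d:=m-\ell$, and note that $d\geq 2$. Let $A$ be the set of sequences $a\in\{0,1,\ldots,q\}^m$ such that
\begin{center}
    \emph{some entry of $a$ is $0$, and no entry to the right of a $0$ equals $q$.}
\end{center}
There are $m$ choices for the position of the first $0$. Each earlier entry is then chosen freely from $\{1,\ldots,q\}$, and each later entry from $\{0,\ldots,q-1\}$. Hence
\begin{equation}
\label{eqn count}
    |A|=mq^{m-1}>q^m.
\end{equation}

Let $a\in A$. Since $q$ never follows $0$, the entries of $\Delta a$ lie in $[-q,q-1]$, so those of $\Delta^2a$ have absolute value less than $2q$. Each further application of $\Delta$ at most doubles this bound, so the entries of $\Delta^{d+1}a$ have absolute value less than $2^dq$. There are $m-d-1=\ell-1$ such entries, and each has fewer than $2^{d+1}q=2^m$ possible values. Therefore $\Delta^{d+1}$ takes at most
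\[
    (2^m)^{\ell-1}=q^m
\]
values on $A$. By \eqref{eqn count}, there are distinct $a,b\in A$ with $\Delta^{d+1}a=\Delta^{d+1}b$.

Label them so that the first $0$ of $a$ occurs no later than the first $0$ of $b$. Then $b_i=0$ implies $a_i\neq q$, so $-q<b_i-a_i\leq q$ for every $i$. Applying Lemma~\ref{lem newton} to $b-a$ and adding $q$, we obtain $f(x)\in\QQ[x]$ of degree at most $d$ with
\[
    f(i)=b_i-a_i+q\in[2q]=[2^\ell]\qquad\text{for all }i\in[m].
\]
This polynomial is not constant, because $a$ and $b$ are distinct and both have minimum entry $0$. It does not have degree $1$, because it maps $[m]$ into a smaller set and so is not injective. Hence $\deg(f)\geq 2$.
\end{proof}

\begin{example}
Let $\ell=2$ and $m=5$, so that $q=2$ and $d=3$. The sequences $a=(0,0,0,0,1)$ and $b=(1,0,0,0,0)$ belong to $A$, and both have fourth difference $1$. They produce the cubic $f(x)=2-\binom{x-2}{3}$, whose values on $[5]$ are $3,2,2,2,1$.
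\end{example}

\begin{remark}
The usual proof of Siegel's lemma would use the box $\{0,\ldots,q-1\}^m$ in place of $A$. Two sequences in the box may differ by a constant, and keeping only those with minimum $0$ leaves $q^m-(q-1)^m$ sequences, too few for the count above. However, differences of sequences in the box occupy only $2q-1$ of the $2q$ values available to us. The set $A$ uses the spare value to raise the count to $mq^{m-1}$.
\end{remark}

\section{Common preperiodic points}
\label{sec common}

Here we pass from Theorem~\ref{thm compression} to Theorem~\ref{thm main intro} and Corollary~\ref{cor common}. The next lemma and proposition are due to Doyle and Hyde \cite[Lem. 3.1, Prop. 3.2]{DH}; we include proofs for completeness.

\begin{lemma}
\label{lem finite}
If $f(x)\in\QQ[x]$ has degree $D\geq 2$ and $c\in\QQ$ is nonzero, then $\preper(f,\CC)\cap\preper(f+c,\CC)$ is finite.
\end{lemma}

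\begin{proof}
Baker and DeMarco \cite[Thm. 1.2]{BD} proved that if two rational functions in $\CC(x)$ of degree at least $2$ have infinitely many common preperiodic points in $\PP^1(\CC)$, then their sets of preperiodic points are equal. So if the lemma fails, $f$ and $f+c$ have the same set $P\subseteq\CC$ of preperiodic points. This set contains the fixed points of $f$, so it is nonempty, and it is bounded because $|f(z)|>2|z|$ for large $|z|$. Both maps are surjective on $\CC$, and a point is preperiodic exactly when its image is. Thus $P=f(P)$ and $P=f(P)+c$. But a nonempty bounded set cannot satisfy $P=P+c$.
\end{proof}

\begin{prop}
\label{prop common}
Let $f(x)\in\QQ[x]$ have degree $D\geq 2$, and suppose that $f([m])\subseteq[n]$ with $m>n\geq 1$. Then the polynomials $f,f+1,\ldots,f+(m-n)$ have at least $D(n-1)+1$ common preperiodic points in $\CC$.
\end{prop}

\begin{proof}
Let $S:=\{z\in\CC:f(z)\in[n]\}$. For $0\leq i\leq m-n$, the polynomial $f+i$ maps the finite set $S$ into $[m]\subseteq S$, so every point of $S$ is preperiodic for $f+i$. The polynomials $f-1,\ldots,f-n$ have $Dn$ roots in total, counted with multiplicity, and no two of them share a root. A root of multiplicity $\mu$ is a root of $f'$ of multiplicity $\mu-1$. Hence $|S|\geq Dn-\deg(f')=D(n-1)+1$.
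\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm main intro}]
We have $\ell\geq 1$ and $m:=d+\ell>2^\ell$. Theorem~\ref{thm compression} provides $f_d(x)\in\QQ[x]$ with $2\leq\deg(f_d)\leq d$ and
\[
    f_d([d+\ell])\subseteq[2^\ell]\subseteq[d].
\]
In particular $f_d$ maps $[d+\ell]$ into itself, which proves (1). Part (2) is Lemma~\ref{lem finite} with $f=f_d+i$ and $c=j-i$. Part (3) is Proposition~\ref{prop common} with $n=d$.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor common}]
Keep the notation of the previous proof and let $D:=\deg(f_d)\leq d$. Since $f_d([m])\subseteq[m-1]$, Lemma~\ref{lem finite} and Proposition~\ref{prop common} show that the number of common preperiodic points of $f_d$ and $f_d+1$ is finite and at least
\[
    D(m-2)+1\geq D^2+D\lfloor\log_2(D)\rfloor-2D+1.
\]
It remains to see that $D\to\infty$ as $d\to\infty$. The $D$th difference of $(f_d(1),\ldots,f_d(D+1))$ is a nonzero integer $t$. Let $h:=\lfloor(m-1)/D\rfloor\geq m/(2D)$. The $D$th difference of $(f_d(1),f_d(1+h),\ldots,f_d(1+Dh))$ equals $th^D$, and its absolute value is at most $2^Dm$. Thus $(m/(2D))^D\leq 2^Dm$, which gives $d<m\leq m^{D-1}\leq(4D)^D$.
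\end{proof}

\section{Finiteness without equidistribution}
\label{sec finite}

The proof of Theorem~\ref{thm main intro} is now complete. Since the theorem of Baker and DeMarco rests on arithmetic equidistribution, we add an elementary proof of the one case we used. The method is Fekete's \cite{fekete}: estimate a Vandermonde determinant from above and from below. For the lower bound we use products of iterates, a device found in work of Benedetto \cite{benedetto} and Baker \cite{baker}.

\begin{proof}[Second proof of Lemma~\ref{lem finite}]
Let $P:=\preper(f,\CC)\cap\preper(f+c,\CC)$, a Galois-stable set of algebraic numbers. Choose $\lambda$ so that $\lambda^{D-1}$ is the leading coefficient of $f$. Then $F(x):=\lambda f(x/\lambda)$ and $G(x):=F(x)+\lambda c$ are monic, and $\lambda P$ is their set of common preperiodic points.

Fix $R\geq 1$ with $|z|\leq R$ for every preperiodic point $z$ of $F$ or of $G$. Fix an integer $N\geq 1$ such that the coefficients of $NF(x)$ are algebraic integers. If $|z|_v>|N|_v^{-1}$ for a non-archimedean absolute value $v$ on $\overline{\QQ}$, then $|F(z)|_v=|z|_v^D>|z|_v$, so the orbit of $z$ under $F$ is infinite. Hence $Nz$ is an algebraic integer for every $z\in\preper(F,\CC)$.

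Suppose that $P$ is infinite. Then it has finite Galois-stable subsets $S$ of arbitrarily large size $M$. Write $\lambda S=\{z_1,\ldots,z_M\}$ and $V:=\prod_{i<j}(z_j-z_i)$. Since $S$ is Galois-stable and $\lambda^{D-1}\in\QQ$, the number $V^{2(D-1)}$ is a nonzero rational. Whenever $p_k(x)$ is monic of degree $k$ for $0\leq k<M$, we have
\begin{equation}
\label{eqn vandermonde}
    V=\det\big(p_k(z_i)\big)_{0\leq k<M,\ 1\leq i\leq M}.
\end{equation}

For the lower bound, write $k=\sum_jk_jD^j$ in base $D$ and take $p_k(x):=\prod_j\big(F^j(x)\big)^{k_j}$. Each entry in \eqref{eqn vandermonde} is then a product of at most $t:=\lfloor D(1+\log_2(M))\rfloor$ preperiodic points of $F$. Thus $N^{tM}V$ is an algebraic integer, and a power of it is a nonzero rational integer. It follows that
\begin{equation}
\label{eqn lower}
    \log|V|\geq-tM\log N=-O(M\log M).
\end{equation}

For the upper bound, we claim that $G^n-F^n$ has leading term $\lambda cD^{n-1}x^{D^n-D}$ for all $n\geq 1$. This is clear for $n=1$. The inductive step follows from
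\[
    G^{n+1}-F^{n+1}=(G^n-F^n)\cdot\frac{F(G^n)-F(F^n)}{G^n-F^n}+\lambda c,
\]
in which the quotient is a polynomial with leading term $Dx^{(D-1)D^n}$. Now $|G^n-F^n|\leq 2R$ on $\lambda P$. Fixing a large $n$, independent of $S$, and dividing $G^n-F^n$ by its leading coefficient, we obtain a monic polynomial $Q(x)$ of degree $r\geq 1$ with $|Q|\leq 1/2$ on $\lambda P$. Write $k=ur+s$ with $0\leq s<r$ and take $p_k(x):=x^sQ(x)^u$. Then $|p_k(z_i)|\leq 2R^r\,2^{-k/r}$, and expanding \eqref{eqn vandermonde} gives
\[
    |V|\leq M!\,(2R^r)^M\,2^{-M(M-1)/(2r)}.
\]
This contradicts \eqref{eqn lower} when $M$ is large.
\end{proof}

\end{document}
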